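\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem*{CLAIME}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Em}{\widetilde{\mathcal{E}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{H}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Imm}{Im}

\title{Real Rel orbit closures in the eigenform loci of $\mathcal{H}(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the orbit closures of the real Rel flow on the eigenform loci of nonsquare discriminant in $\St(1,1)$, answering a question of Winsor. A trajectory is dense in its eigenform locus if and only if the surface has no horizontal absolute period. Every other orbit closure is a segment, a two-dimensional torus, or a finite union of non-recurrent rays.
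\end{abstract}

\maketitle

\section{Introduction}

The stratum $\St(1,1)$ consists of the translation surfaces of genus two and area one with two labeled singularities of cone angle $4\pi$. Its Rel foliation is obtained by moving one singularity with respect to the other while the \emph{absolute periods}, the holonomies of closed curves, stay fixed. Horizontal motions define the real Rel flow $\Rel_t$. A trajectory exists until the singularities collide along a horizontal saddle connection \cite{MW,BSW}. We call $M$ \emph{recurrent} if $\Rel_tM$ accumulates on $M$ as $t\to\infty$.

For a discriminant $D$, let $\E_D\subset\St(1,1)$ be the five-dimensional locus of eigenforms for real multiplication by the quadratic order $\mathcal O_D$, found by Calta and McMullen. Every surface whose $\SL(2,\R)$-orbit is not dense in $\St(1,1)$ belongs to one of these loci \cite{McDyn}. If $D$ is a square, the Rel leaves in $\E_D$ are themselves lattice surfaces \cite{Schmoll}, and the Veech dichotomy describes all real Rel trajectories. From now on, \emph{$D$ is not a square}. Then every Rel leaf is dense in $\E_D$. Winsor \cite[\S1]{Winsor} asked whether the closures of real Rel orbits in the eigenform loci can be classified.

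We begin with two examples. Suppose that $M\in\E_D$ has three horizontal cylinders, with circumferences $c_1$, $c_2$ and $c_1+c_2$. Real Rel changes their twists by $\pm(t,t,-t)$. The ratio $c_1/c_2$ is a quadratic irrational, so the reciprocals of the circumferences span a $\Q$-vector space of dimension two, and the trajectory is dense in a two-dimensional torus. Next, suppose that $M=T_1\#_IT_2$ is made of two horizontally minimal tori glued along a horizontal slit $I$. Real Rel changes only the length of $I$, so the trajectory is a ray with a collision at one end.

We say that $M$ has a \emph{horizontal period} if some nonzero absolute period of $M$ is horizontal. This condition alone decides whether the trajectory is dense.

\begin{THM}\label{thm:main}
Let $D$ be a nonsquare discriminant and let $M\in\E_D$. Exactly one of the following holds.
\begin{enumerate}
\item $M$ has no horizontal period. At least one of the half-trajectories $\{\Rel_tM\}_{t\geq0}$ and $\{\Rel_tM\}_{t\leq0}$ is defined for all time, and each one that is defined for all time is dense in $\E_D$.
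\item $M$ is horizontally periodic. Either the singularities collide in both time directions, or the orbit closure is a two-dimensional torus.
\item $M$ has a horizontal period, and $M=T_1\#_IT_2$ with $I$ horizontal and $T_1,T_2$ horizontally minimal. The trajectory does not accumulate on itself, and its closure is a union of finitely many trajectories of the same type.
\end{enumerate}
\end{THM}

Together with the square case, this describes the real Rel orbit closure of every surface in $\St(1,1)$ whose $\SL(2,\R)$-orbit is not dense. We do not treat the remaining surfaces of the stratum, and we do not classify invariant measures.

The closures of the full Rel leaves in genus two are known \cite{McIso,CDF}, and Bainbridge, Smillie and Weiss \cite{BSW} classified the horocycle orbit closures in $\E_D$. For real Rel, earlier results concern typical trajectories or special families. Winsor \cite{Winsor} proved that dense trajectories exist in every stratum component with more than one singularity. Chaika and Weiss \cite{CW} proved mixing on these components and on $\E_D$, assuming a measure classification announced by Brown, Eskin, Filip and Rodriguez Hertz; this gives density almost everywhere. In the opposite direction, Hooper and Weiss \cite{HW} found divergent trajectories in every genus $g\geq3$. Ospina \cite{Osp24,Osp26} applied the tremors of \cite{CSW} to torus covers, and obtained trajectories in $\St(1,1)$ that are neither recurrent nor divergent, as well as orbit closures with no affine structure. Theorem~\ref{thm:main} shows how little room $\E_D$ leaves for such behavior. In particular, we obtain the following.

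\begin{THM}\label{thm:rec}
Let $M\in\E_D$, and suppose that $\Rel_tM$ is defined for all $t>0$. Then $M$ is recurrent if and only if it is not of type (3). Surfaces of type (3) exist for every nonsquare $D$, and the orbit closure of each of them contains a ray that leaves every compact set as its slit grows.
\end{THM}

Self-similar rays of type (3) appear in the work of McMullen \cite{McIso,McCas}, and the mechanism for their divergence is that of \cite{HW}. What is new here is the description of their closures, and the fact that there are no other exceptions.

The proof is topological and uses no measure rigidity. By \cite{McFol,McIso}, a Rel leaf in $\E_D$ is a hyperbolic plane with a meromorphic quadratic differential, whose horizontal lines are the real Rel trajectories. Under the geodesic flow, the poles of this differential travel along hyperbolic geodesics. We show that a pole drags its horizontal ray across every arc that it passes, and that poles pass in enough directions to keep the complement of a closed invariant set essentially connected in each leaf. A trajectory that is not dense is then trapped near one horoball, and renormalization shows that this forces a horizontal period. The connectedness statement is an analog of the transitivity theorems of Boyland \cite{Boyland} and of Addas-Zanata and Jacoia \cite{AJ} for lifts of a single pseudo-Anosov map, and our use of plane topology is in the spirit of \cite{AJ}.

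Section~\ref{sec:prelim} describes the Rel leaves, their poles and their cusps. Section~\ref{sec:poles} proves the connectedness statement, Theorem~\ref{thm:meet}. In Section~\ref{sec:density} we deduce density, and in Section~\ref{sec:nonrec} we analyze the rays of type (3) and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:rec}.

\section{Preliminaries}\label{sec:prelim}

Let $K=\Q(\sqrt D)$, $G=\SL(2,\R)$, $g_t=\left(\begin{smallmatrix}e^t&0\\0&e^{-t}\end{smallmatrix}\right)$ and $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. We forget the labels of the singularities until the last proof of the paper.

\subsection{Marked eigenforms and Rel leaves}

Let $V\cong\Z^4$ be the first homology of a surface of genus two, with intersection form $\langle\cdot,\cdot\rangle$, and fix a proper self-adjoint action of $\mathcal O_D$ on $V$. Then $V_\Q$ is a two-dimensional vector space over $K$, and $V_\R=W_1\oplus W_2$ is the symplectic sum of two eigenplanes. These are defined over $K$ and exchanged by Galois conjugation. The projection $\pi_j$ maps $V_\Q$ bijectively onto the $K$-points of $W_j$. The group $\Gamma$ of $\mathcal O_D$-linear symplectic automorphisms of $V$ is a Hilbert modular group. It is a lattice in $\SL(W_1)\times\SL(W_2)$ with dense projection to each factor.

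Let $\HH_j$ be the hyperbolic plane of Euclidean norms $|\cdot|_\tau$ on $W_j$ with area form $\langle\cdot,\cdot\rangle$. Its boundary is the space of lines in $W_j$. We normalize the distance $d$ so that $\tau\mapsto\log|w|_\tau$ is a Busemann function based at $\R w$. Let $F$ be the set of linear maps $f:W_1\to\R^2$ that preserve the area form, and let $\tau_1(f)\in\HH_1$ be the pullback of the standard norm. Then $t\mapsto\tau_1(g_tf)$ is a unit speed geodesic from
\[
f^-=f^{-1}(\R\times0)\qquad\text{to}\qquad f^+=f^{-1}(0\times\R).
\]

A \emph{marked eigenform} is a surface $M$ in $\St(1,1)$ or $\St(2)$, or a wedge $T_1\vee T_2$ of two flat tori, together with a symplectic identification $H_1(M;\Z)=V$ such that $\hol_M=f\circ\pi_1$ for some $f\in F$. The Hodge norm, carried to homology by Poincar\'e duality, makes $W_1$ and $W_2$ orthogonal. Let $\tau(M)\in\HH_2$ be its restriction to $W_2$. The following collects results of McMullen \cite{McDyn,McFol,McIso}; see also \cite{Bain}.

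\begin{PROP}\label{prop:McM}
The map $M\mapsto(f,\tau(M))$ identifies the space $\Em$ of marked eigenforms with $F\times\HH_2$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\E_D$ is open and dense in $\Gamma\backslash\Em$, and carries an ergodic $G$-invariant probability measure in the Lebesgue class.
\item $G$ acts continuously on $\Em$ and commutes with $\Gamma$. The element $g$ maps the \emph{leaf} $\LL_f=\{f\}\times\HH_2$ onto $\LL_{gf}$. Along each $G$-orbit, $\tau$ is a holomorphic function of $\tau_1(f)$.
\item The relative period $z$ defines a meromorphic quadratic differential $q=dz^2$ on each leaf, whose flat metric is complete. It has simple zeros at the surfaces of $\St(2)$, simple poles at the wedges, and no other singularities. Up to a nonzero factor depending continuously on $f$, it is meromorphic on $\HH_1\times\HH_2$.
\item The wedges form finitely many closed $G$-orbits of finite volume in $\Gamma\backslash\Em$. A neighborhood of $T_1\vee T_2$ in its leaf consists of the slit constructions $T_1\#_IT_2$, with $I$ in a small disk of $\R^2/\pm1$.
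\end{enumerate}
\end{PROP}

A \emph{horizontal segment} in a leaf is a horizontal arc for $q$ with no zero or pole in its interior. Horizontal half-lines and vertical segments are defined in the same way. Thus horizontal segments are pieces of real Rel trajectories, and $g:\LL_f\to\LL_{gf}$ is affine with derivative $\pm g$.

We write $M(t)=\tau(g_tM)$. By (ii) and the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
d(\tau(gM),\tau(M))\leq d(\tau_1(gf),\tau_1(f)).
\end{equation}
So the path $M(t)$ has speed at most one. \emph{Its speed is strictly less than one unless $M$ is a wedge}, by Forni's variational formula for the Hodge norm \cite[\S2]{Forni}.

Since $g$ is bi-Lipschitz for the flat metrics and satisfies \eqref{eq:schwarz}, comparisons between the flat and hyperbolic metrics on compact subsets of one leaf hold uniformly on compact subsets of $\Em$. For example, the points within a given flat distance of a compact set form a relatively compact set. Finally, let $\|q\|^{1/2}$ be the ratio of the flat metric to the hyperbolic metric. By (iii), on each compact subset of $\Gamma\backslash\Em$,
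\begin{equation}\label{eq:qbound}
\|q\|^{1/2}\leq C(1+\delta^{-1/2}),
\end{equation}
where $\delta$ is the hyperbolic distance to the nearest pole of the same leaf.

\subsection{Poles and the slit construction}

A wedge $M=T_1\vee T_2$ determines a splitting $V=V_1\oplus V_2$. Since $\hol(V_i)$ is a lattice, $\pi_1$ is injective on both planes $V_{i,\R}$. Taking symplectic complements, we see that $\pi_2$ is too. The complex structure of the Jacobian preserves $V_{i,\R}$, $W_1$ and $W_2$. Hence $\pi_2\circ(\pi_1|_{V_{i,\R}})^{-1}$ is complex linear, and induces an orientation-preserving isometry $\HH_1\to\HH_2$ taking $\tau_1(f)$ to $\tau(M)$. The same holds for every $gM$, so this isometry does not depend on $i$.

We call such a splitting $p$ a \emph{pole}, denote its isometry by $A_p$, and identify $p$ with the point $(f,A_p\tau_1(f))$ of the leaf under consideration. The graphs of the maps $A_p$ are disjoint and form a locally finite family. For fixed $f$, the path $p(t)$ is a unit speed geodesic with endpoints
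\[
p^-=A_pf^-\qquad\text{and}\qquad p^+=A_pf^+.
\]
The \emph{horizontal ray} $\rho_p\subset\LL_f$ consists of $p$ and the surfaces $T_1\#_IT_2$ with $I$ horizontal. Vertical rays are defined similarly.

\begin{LEM}\label{lem:horoball}
There is a vector $w$ spanning $p^-$, depending continuously on $f$, such that $|w|_{M(t)}\leq e^t$ for all $M\in\rho_p$ and $t\in\R$. For the vertical ray, the same holds with $p^+$ and $e^{-t}$.
\end{LEM}

\begin{proof}
The form equal to $dy$ on $T_1$ and to zero on $T_2$ is closed, because the slit is horizontal. Its Poincar\'e dual is a nonzero class $c_1\in V_{1,\R}$ with horizontal holonomy, which does not depend on $I$. On $g_tM$ this form has $L^2$ norm at most $e^t$. Take $w=\pi_2c_1$. The vertical case is symmetric.
\end{proof}

\subsection{Cusps}

A \emph{cusp} is a $K$-line $\theta\subset V_\Q$. Its real span is the sum of two lines $\theta_1\in\partial\HH_1$ and $\theta_2\in\partial\HH_2$, and we call boundary points of this form \emph{cuspidal}. They are exactly the lines defined over $K$, so $A_p$ and its inverse preserve them. The surfaces of $\LL_f$ have a horizontal period if and only if $f^-$ is cuspidal. Define
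\[
N_\theta(\tau_1,\tau)=\min_{0\neq\gamma\in\theta\cap V}|\pi_1\gamma|_{\tau_1}\,|\pi_2\gamma|_\tau,
\]
which we also regard as a function on $\Em$. Multiplying $\gamma$ by $k\in K$ multiplies the product by the absolute norm of $k$, so one class $\gamma$ attains the minimum at all points. In each leaf, the sublevel sets of $N_\theta$ are the horoballs based at $\theta_2$. We recall the reduction theory of $\Gamma$ \cite[Chapter~I]{vdG}.

\begin{PROP}\label{prop:reduction}
There are finitely many $\Gamma$-orbits of cusps, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For each $c>0$, the sets $\{N_\theta\leq c\}$ form a locally finite family, and $\bigcap_\theta\{N_\theta\geq c\}$ is compact modulo $\Gamma$. For some $\varepsilon_0>0$, the sets $\{N_\theta\leq\varepsilon_0\}$ are disjoint.
\item The stabilizer $\Gamma_\theta$ acts cocompactly on $\{c'\leq N_\theta\leq c\}$ for $0<c'\leq c$. It acts on $W_1/\theta_1$ by units of $K$.
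\item There are upper half-plane coordinates $z_j$ with $\theta_j=\infty$ in which $N_\theta^{-2}$ is proportional to $\Imm z_1\Imm z_2$, and $\Gamma_\theta$ contains a lattice of real translations of $(z_1,z_2)$ and a map $(z_1,z_2)\mapsto(\mu^{-1}z_1,\mu z_2)$ with $\mu>1$.
\end{enumerate}
\end{PROP}

\begin{LEM}\label{lem:unbounded}
If $f^-$ is not cuspidal, then $q$ has no horizontal saddle connection in $\LL_f$, and every horizontal half-line in $\LL_f$ is unbounded in $\HH_2$. In particular, every ray $\rho_p$ is unbounded.
\end{LEM}

\begin{proof}
The relative period is well defined up to sign and absolute periods, and it is an absolute period at each zero or pole. Hence a horizontal saddle connection or closed horizontal line of $q$ produces a horizontal period. Suppose that a half-line is bounded. Enclose it in a disk with horizontal and vertical sides, and double the disk. On the resulting compact surface, the closure of the half-line is a closed line or a minimal component bounded by horizontal saddle connections \cite[\S11]{Strebel}. Both are impossible.
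\end{proof}

\subsection{Surfaces with a horizontal period}

We use the following consequence of the vanishing of the Galois flux.

\begin{PROP}[{\cite[\S7]{McFlux}; see also \cite{Calta}}]\label{prop:flux}
If $M\in\E_D$ has a horizontal period, then either $M$ is horizontally periodic, or $M=T_1\#_IT_2$ with $I$ horizontal and both tori horizontally minimal.
\end{PROP}

In this subsection $f^-=\theta_1$ for a cusp $\theta$. Write $\hol=(x,y)$, so that $L=\theta\cap V$ is the kernel of $y$ on $V$. The class $c$ defined by $y=\langle c,\cdot\rangle$ spans $\theta_1$ and satisfies $x(c)=1$. Call a basis $\{\alpha_1,\alpha_2\}$ of $L$ \emph{admissible} if $x(\alpha_i)>0$ and $c=a\alpha_1+b\alpha_2$ with $a,b>0$. Admissible bases are the edges of the Farey tessellation of $L$ that separate the irrational lines $\theta_1$ and $\theta_2=\ker x|_{L_\R}$. They therefore form a single bi-infinite sequence, along which $(a,b)$ follows the subtractive Euclidean algorithm. As $\max(a,b)$ is the next value of $a+b$, the open intervals $(\max(a,b),a+b)$ are disjoint.

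Let $h(M)\geq0$ be the sum of the heights of the horizontal cylinders of $M$.

\begin{LEM}\label{lem:height}
The function $h$ is continuous on $\LL_f$ away from the zeros and poles. If $M,M'\in\LL_f$ each have three horizontal cylinders and $h(M)=h(M')$, then they lie on one real Rel trajectory.
\end{LEM}

\begin{proof}
Horizontal cylinders persist under small Rel deformations, with nearly the same heights. Conversely, there are at most three of them, and those of height at least $\varepsilon$ have circumference at most $1/\varepsilon$, so they subconverge to cylinders on any limit surface. This proves continuity.

There is only one three-cylinder diagram in $\St(1,1)$. Its core curves are $\alpha_1,\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$, where $\{\alpha_1,\alpha_2\}$ is a basis of $L$. If $h_i$ are the heights, then $c=\sum h_i\alpha_i$. Thus the basis is admissible, with $a=h_1+h_3$ and $b=h_2+h_3$, and $\max(a,b)<h(M)<a+b$. So $h(M)$ determines the basis, the heights and the circumferences.

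It follows that $M'$ is obtained from $M$ by changing the twists by some $(s_1,s_2,s_3)$, and changing the marking by a symplectic automorphism that fixes $L$ pointwise. The Dehn twists in $\alpha_1,\alpha_2,\alpha_3$ generate all such automorphisms, so we can absorb the second change into the first. Since the absolute periods agree, $\sum s_i\alpha_i=0$. Hence $s_1=s_2=-s_3$, which is a real Rel deformation.
\end{proof}

\begin{LEM}\label{lem:rational}
Let $p=T_1\vee T_2\in\LL_f$, where $f^-=\theta_1$. If $p^-=\theta_2$, both tori are horizontally periodic. Otherwise both are horizontally minimal.
\end{LEM}

\begin{proof}
The line of $V_{i,\R}$ with horizontal holonomy projects to $\theta_1$ and $p^-$. If $p^-=\theta_2$, this line is $V_{i,\R}\cap L_\R$, which is rational. If the line is rational, then it is contained in $L_\R$, and so $p^-=\theta_2$.
\end{proof}

\begin{LEM}\label{lem:rows}
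For each cusp $\theta$, the coordinates of Proposition~\ref{prop:reduction}(iii) can be rescaled so that, for some $b_0\in\R$, each of the maps
\[
z_1\longmapsto\mu^{2n}z_1+\mu^n(b_0+m),\qquad m,n\in\Z,
\]
is equal to $A_p$ for a pole $p$.
\end{LEM}

\begin{proof}
Choose $f$ with $f^-=\theta_1$, and extend an admissible basis to a symplectic basis $\alpha_1,\beta_1,\alpha_2,\beta_2$ of $V$. The lattices $\hol(\Z\alpha_i+\Z\beta_i)$ have positive areas $a\,x(\alpha_1)$ and $b\,x(\alpha_2)$, so they define a pole $p$. By Lemma~\ref{lem:rational}, $A_p$ fixes $\infty$ and is therefore affine. Some translation in $\Gamma_\theta$ changes its constant term. After rescaling, this gives the poles $z_1\mapsto z_1+b_0+m$. Now apply the powers of $(z_1,z_2)\mapsto(\mu^{-1}z_1,\mu z_2)$.
\end{proof}

We choose these coordinates $\Gamma$-equivariantly from finitely many cusps. Then $\mu$ and the constant relating $N_\theta^{-2}$ to $\Imm z_1\Imm z_2$ take finitely many values.

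\subsection{Surfaces with a vertical period}

\begin{LEM}\label{lem:rigid}
Let $M\in\LL_f$, where $f^+=\theta_1$. Then $N_\theta(g_tM)$ is non-increasing in $t$, and strictly decreasing unless $M$ is a pole. If it is bounded as $t\to-\infty$, then $M\in\rho_p$ for a pole $p$ with $p^-=\theta_2$. In that case $f^-$ is cuspidal.
\end{LEM}

\begin{proof}
The function is a constant multiple of $e^{-t}|\pi_2\gamma|_{M(t)}$, so the first assertion follows from the bound on the speed of $M(t)$.

Suppose that the limit as $t\to-\infty$ is finite. By Proposition~\ref{prop:reduction}(ii), the points $g_tM$ with $t\leq0$ stay in a compact set modulo $\Gamma_\theta$. Along the geodesic through any of their limit points, $N_\theta$ is constant. Hence every limit point is a pole. For all sufficiently negative $t$, the surface $g_tM$ is therefore a slit construction on two tori from a fixed compact set, and the length of the slit tends to zero. The two copies of the slit are the only short saddle connections, so the slit evolves by $g_t$, and it must be horizontal.

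Thus $M\in\rho_p$ for some $p$, and $d(M(t),p(t))\to0$ as $t\to-\infty$. It follows that $|\pi_2\gamma|_{p(t)}\to0$, that is, $p^-=\theta_2$. Finally, $f^-=A_p^{-1}\theta_2$ is cuspidal.
\end{proof}

\section{Real Rel and the motion of the poles}\label{sec:poles}

An open set $\Omega\subset\LL_f$ is \emph{saturated} if it contains no zero of $q$, and contains every horizontal segment that meets $\Omega$ and does not end at a zero. It is \emph{large} if it contains two poles with different backward endpoints $p^-$. The goal of this section is the following theorem, which holds in every leaf.

\begin{THM}\label{thm:meet}
Any two large, connected, saturated open subsets of a leaf $\LL_f$ intersect.
\end{THM}

Fix $f$. A parametrized geodesic $\lambda$ in $\HH_2$ is a \emph{limit geodesic} if there are poles $p_n$ and times $t_n\to-\infty$ such that $p_n(t_n+\cdot)\to\lambda$. Its endpoints are $\lambda^\pm=\lim p_n^\pm$. We first show that a moving pole drags its ray across the arcs that it passes.

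\begin{LEM}\label{lem:link}
Suppose that $f^-$ is not cuspidal. Let $\beta\subset\LL_f$ be a path joining two poles $a$ and $b$. Let $\lambda=\lim p_n(t_n+\cdot)$ be a limit geodesic such that $a^-$ and $b^-$ lie in different components of $\partial\HH_2\setminus\{\lambda^-,\lambda^+\}$. Then $\rho_{p_n}$ meets $\beta$ for all large $n$.
\end{LEM}

\begin{proof}
We work in the Klein disk, where geodesics are straight. Let $\kappa_t$ be the segment from $b(t)$ to $a(t)$. For $M\in\LL_f\setminus\beta$ and $t\leq0$ with $M(t)\notin\kappa_t$, let $W(M,t)$ be the winding number around $M(t)$ of the loop formed by $g_t\beta$ and $\kappa_t$. It is defined because $g_t$ is injective on the leaf, and it is locally constant in $(M,t)$.

Let $\Sigma$ be the closure of the union of the convex hull of $\beta$ and the segments $\kappa_t$, $t\leq0$. It meets the circle only at $a^-$ and $b^-$. Choose convex neighborhoods $U^\pm$ of $\lambda^\pm$ in the closed disk that are disjoint from $\Sigma$. There is $R$ such that, for all large $n$,
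\[
p_n(t)\in U^+\ \text{ for }t\geq t_n+R,\qquad p_n(t)\in U^-\ \text{ for }t\leq t_n-R.
\]
Hence $W(p_n,t_n+R)=W(p_n,0)=0$. For $|t-t_n|\leq R$, the segment $\kappa_t$ is close to the chord from $b^-$ to $a^-$. During this time $p_n(t)$ passes from one side of the line containing $\kappa_t$ to the other, and meets that line only in the interior of $\kappa_t$. Therefore
\begin{equation}\label{eq:winding}
W(p_n,t)=\pm1\qquad\text{for }t\leq t_n-R.
\end{equation}

Fix a large $n$, and suppose that $\rho=\rho_{p_n}$ misses $\beta$. By Lemma~\ref{lem:horoball}, $g_t\rho$ lies in a horoball that shrinks to $p_n^-$ as $t\to-\infty$. Choose $t_*\leq t_n-R$ such that $g_{t_*}\rho$ misses $\Sigma$. Then $W(\cdot,t_*)$ is constant on $\rho$. On the other hand, $\rho$ is unbounded and all speeds are at most one. So there is $M\in\rho$ such that, for $t_*\leq t\leq0$, the point $M(t)$ stays outside a ball containing $\beta$ and all of these $\kappa_t$. Then $W(M,t_*)=W(M,0)=0$, which contradicts \eqref{eq:winding}.
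\end{proof}

To apply the lemma, we need poles that cross a given geodesic in a given direction. By a crossing we always mean a transverse one.

\begin{PROP}\label{prop:cross}
Let $\alpha\subset\HH_1$ and $\kappa\subset\HH_2$ be oriented geodesics, none of whose four endpoints is cuspidal. Then there is a pole $p$ such that $A_p\alpha$ crosses $\kappa$ from left to right.
\end{PROP}

\begin{proof}
Let $Y$ be the space of pairs of unit speed geodesics in $\HH_1$ and $\HH_2$, modulo $\Gamma$. The group $\R^2$ acts on $Y$ by shifting the two parameters.

\smallskip
\noindent\textbf{Case 1.} \emph{The orbit of $(\alpha,\kappa)$ is unbounded.}
There are cusps $\theta$ for which $N_\theta$ takes arbitrarily small values on $\alpha\times\kappa$. In the coordinates of Lemma~\ref{lem:rows}, $\alpha$ and $\kappa$ are then semicircles whose radii $y_1,y_2$ have arbitrarily large product. Choose $n$ such that $r=\mu^{2n}y_1$ lies between $\mu^{-2}y_2/2$ and $y_2/2$. The poles of that lemma map $\alpha$ to equally oriented semicircles of radius $r$, whose centers have spacing
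\[
\mu^n=r\,(ry_1)^{-1/2}<r.
\]
One of them surrounds only the left endpoint of $\kappa$, and another surrounds only the right endpoint. These two cross $\kappa$ in opposite directions.

\smallskip
\noindent\textbf{Case 2.} \emph{The orbit is bounded.}
Suppose that there is no crossing from left to right. This is a closed invariant condition on $Y$, so we may assume that $(\alpha,\kappa)$ lies in a compact minimal set $Y_0$ on which it holds.

\begin{CLAIME}
No geodesic $A_p\alpha$ crosses $\kappa$ in either direction.
\end{CLAIME}

\begin{proof}
\renewcommand{\qedsymbol}{$\triangle$}
Igusa's Siegel modular form $\chi_{10}$ vanishes exactly on the products of two elliptic curves \cite{Igusa}. It restricts to a holomorphic Hilbert modular form $\chi$ on $\HH_1\times\HH_2$, which vanishes exactly on the graphs of the maps $A_p$, with bounded multiplicities. Consider $\Phi(t,r)=\chi(\alpha(t),\kappa(r))$, in coordinates where $\alpha$ and $\kappa$ are the imaginary axes. Each crossing gives an isolated zero of $\Phi$. Near it, $\chi$ is a unit times a power of $z_2-A_pz_1$, so the local degree of $\Phi$ is nonzero and its sign is given by the direction of the crossing. The other zeros of $\Phi$ form lines, which come from poles with $A_p\alpha=\kappa$ as sets.

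Suppose that there is a crossing. By minimality, the square $[0,R]^2$ contains at least $cR^2$ crossings for large $R$, where $c>0$, and they all have the same sign. By compactness, only $O(R)$ poles give a zero on the boundary of the square, and these include all poles that give lines in it. Perturb $(\alpha,\kappa)$ slightly so that there are no lines and no boundary zeros. This affects the contributions of only those $O(R)$ poles. Hence the winding number of $\Phi$ along the boundary has absolute value at least $cR^2-O(R)$.

However, the argument of $\Phi$ changes by a bounded amount along each unit piece of the boundary. Indeed, shifting the parameters only rescales the coordinates and multiplies $\chi$ by a positive constant. By modularity and compactness, the restrictions of $\chi$ to the slices containing these pieces thus lie in a compact family of holomorphic functions of one variable, none identically zero. Near the piece, such a function is a polynomial of bounded degree times a function with bounded logarithmic derivative. So the winding number is $O(R)$, a contradiction.
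\end{proof}

We now show that the Claim is incompatible with the stretching caused by $g_t$. Choose $f$ with $\alpha(t)=\tau_1(g_tf)$. Let $R$ be large, put $T=\frac12\log R$, and let $\kappa_\varepsilon(r)$ be the point at distance $\varepsilon$ to the left of $\kappa(r)$. By the Claim, each geodesic $p(\cdot)$ either runs along $\kappa$ or is disjoint from it. By local finiteness, for small $\varepsilon$ no pole lies on $\kappa_\varepsilon([0,R])$ at any time in $[-T,T]$. Hence
\[
\sigma_t(r)=g_{-t}\bigl(g_tf,\kappa_\varepsilon(r)\bigr),\qquad |t|\leq T,\quad 0\leq r\leq R,
\]
is a homotopy in $\LL_f$ that avoids the poles. The constants below do not depend on $R$ or $\varepsilon$.

By \eqref{eq:qbound}, the path $g_t\sigma_t$ has flat length $O(R)$. So $\sigma_T$ has horizontal variation $O(Re^{-T})$, and $\sigma_{-T}$ has vertical variation $O(Re^{-T})$. For fixed $r$, the path $t\mapsto\sigma_t(r)$ undoes a motion of hyperbolic speed at most one. Its flat speed is therefore at most $e^{|t|}\|q\|^{1/2}$, evaluated at $(g_tf,\kappa_\varepsilon(r))$. As the poles move along geodesics at unit speed, \eqref{eq:qbound} shows that this path has length $O(e^T)$.

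Consider the homotopy class of $\sigma_0$, with fixed endpoints, in the complement of the poles. We have shown that it contains a path of horizontal variation $O(\sqrt R)$ and a path of vertical variation $O(\sqrt R)$. The completed universal cover of this complement is CAT(0), and the flat geodesic in the class minimizes both variations, because every horizontal or vertical line that it crosses is crossed once and separates its endpoints. Hence the class contains paths of length $O(\sqrt R)$.

On the other hand, every half-plane in a leaf contains a pole, as one sees by letting $n\to-\infty$ in Lemma~\ref{lem:rows}. By compactness of $Y_0$, there is $R_0$ such that each ball of radius $R_0$ centered on $\kappa$ contains poles of $\LL_f$ on both sides of $\kappa$, at distance at least $1/R_0$ from $\kappa$. Take $\varepsilon<1/R_0$. Joining such pairs of poles, we obtain at least $cR$ hyperbolic segments, at distance at least $2$ from each other, each crossing $\sigma_0$ exactly once. Every path in the homotopy class meets all of these segments. By compactness, leaving the $1$-neighborhood of one of them takes a definite amount of flat length. So every path in the class has length at least $c'R$, with $c'>0$. For large $R$, this is a contradiction.
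\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
Let $\Omega$ and $\Omega'$ be the two sets. Denote by $\Lambda(\Omega)\subset\partial\HH_2$ the closure of $\{p^-:p\in\Omega\text{ is a pole}\}$. It has at least two points. If $f^-$ is not cuspidal, Lemma~\ref{lem:link} gives the following, and likewise for $\Omega'$.
\begin{itemize}
\item[$(*)$] If the endpoints of a limit geodesic $\lambda=\lim p_n(t_n+\cdot)$ strictly separate two points of $\Lambda(\Omega)$, then $p_n\in\Omega$ for all large $n$, and $\lambda^-\in\Lambda(\Omega)$.
\end{itemize}
Put $\alpha(t)=\tau_1(g_tf)$ and fix $o\in\HH_2$.

\smallskip
\noindent\textbf{Case 1.} \emph{$f^-$ is not cuspidal, and $\{(\alpha(t),o):t\leq0\}$ is bounded modulo $\Gamma$.}
Let $\kappa$ be any oriented geodesic in $\HH_2$. The limit points of $(\alpha(t+\cdot),\kappa)$ in $Y$, as $t\to-\infty$, form a compact set invariant under shifting the first parameter. It supports an invariant probability measure. If a pair $(\alpha',\kappa')$ has a cuspidal endpoint with cusp $\theta$, then $N_\theta(\alpha'(t),\kappa'(0))$ tends to $0$ or $\infty$ as $t\to\infty$. By Poincar\'e recurrence, such pairs have measure zero.

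So there are $t_n\to-\infty$ and $\gamma_n\in\Gamma$ such that $\gamma_n(\alpha(t_n+\cdot),\kappa)$ converges to a pair $(\alpha',\kappa')$ with no cuspidal endpoint. In particular, the isometries $\gamma_n$ of $\HH_2$ converge. Let $p$ be the pole given by Proposition~\ref{prop:cross} for $(\alpha',\kappa')$. The poles $\gamma_n^{-1}p$ then yield a limit geodesic that crosses $\kappa$ from left to right.

Suppose that $\Lambda(\Omega)$ has a complementary arc. Let $\kappa$ join its endpoints, oriented so that the arc is on the left. We obtain a limit geodesic $\lambda$ crossing $\kappa$ with $\lambda^-$ in the arc, contrary to $(*)$. Hence $\Lambda(\Omega)=\Lambda(\Omega')=\partial\HH_2$. Applying $(*)$ to any limit geodesic, we find poles in $\Omega\cap\Omega'$.

\smallskip
\noindent\textbf{Case 2.} \emph{$f^-$ is not cuspidal, and $\{(\alpha(t),o):t\leq0\}$ is unbounded modulo $\Gamma$.}
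There are cusps $\theta^j$ such that $\min_{t\leq0}N_{\theta^j}(\alpha(t),o)\to0$. The square of this function has the form $a_je^{2t}+b_je^{-2t}$ with $b_j>0$, and its value at $t=0$ is bounded away from zero. So for large $j$ it has a global minimum, at a time $s_j\to-\infty$. In the coordinates of Lemma~\ref{lem:rows} for $\theta^j$, the geodesic $\alpha$ is a semicircle with top $\alpha(s_j)$. If $y_1$ is its radius and $y_2=\Imm o$, then $y_1y_2\to\infty$.

Translate and rescale the coordinate on $\HH_2$ so that $o=i$. The poles of Lemma~\ref{lem:rows} now travel along equally oriented semicircles, and reach the top at time $s_j$. For each $n$, these semicircles have radius $r=\mu^{2n}y_1/y_2$, and their centers have spacing $(r/y_1y_2)^{1/2}$. Pass to a subsequence along which the coordinates converge, $\mu$ and the orientation are constant, and $y_1/y_2$ converges modulo $\mu^{2\Z}$. In the limiting coordinate, for some $r_0>0$, every semicircle with radius in $r_0\mu^{2\Z}$ is a limit geodesic. They all have the same orientation, say from left to right.

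No complementary interval of $\Lambda(\Omega)$ has a finite right endpoint, since a small semicircle around that endpoint would contradict $(*)$. As $\Lambda(\Omega)$ has a finite point, it contains a half-line $(-\infty,a]$. The same holds for $\Lambda(\Omega')$. Applying $(*)$ to a semicircle with endpoints in both half-lines, we find poles in $\Omega\cap\Omega'$.

\smallskip
\noindent\textbf{Case 3.} \emph{$f^-=\theta_1$ is cuspidal.}
Since $\Omega$ is large, it contains a pole $T_1\vee T_2$ whose backward endpoint is not $\theta_2$. By Lemma~\ref{lem:rational}, both tori are horizontally minimal. For small $y>0$, the set $\Omega$ contains $M_y=T_1\#_{(0,y)}T_2$. Every closed horizontal leaf of $M_y$ crosses a copy of the slit, so $h(M_y)\leq2y$. For all but countably many $y$, no horizontal saddle connection joins the two singularities. For these $y$, Proposition~\ref{prop:flux} shows that $M_y$ is periodic, necessarily with three cylinders.

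By continuity of $h$, every sufficiently small positive number, with countably many exceptions, is the value of $h$ at a three-cylinder surface in $\Omega$. The same is true for $\Omega'$. By Lemma~\ref{lem:height}, the two sets share a trajectory.
\end{proof}

\section{Density of real Rel trajectories}\label{sec:density}

This section is devoted to the following theorem.

\begin{THM}\label{thm:dense}
If $f^-$ is not cuspidal, then every horizontal half-line in $\LL_f$ has dense image in $\Gamma\backslash\Em$.
\end{THM}

We first need a supply of large saturated sets.

\begin{LEM}\label{lem:tworays}
For almost every $M\in\Em$, every vertical segment centered at $M$ meets the horizontal rays of two poles with different backward endpoints. Likewise, every horizontal segment centered at $M$ meets the vertical rays of two poles with different forward endpoints.
\end{LEM}

\begin{proof}
By symmetry it suffices to prove the first statement. Two different isometries $A_p$ agree at no more than two boundary points. So for almost every $f$, different poles have different backward endpoints.

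Let $\mathcal V$ be the open set of surfaces $T_1\#_{(x,y)}T_2$ with $\varepsilon<x<2\varepsilon$ and $|y|<\varepsilon$, where $T_1\vee T_2$ ranges over a relatively compact open set of wedges and $\varepsilon$ is small. The geodesic flow is ergodic, so for almost every $M$ there are $t_n\to-\infty$ with $g_{t_n}M\in\Gamma\mathcal V$. Then the vertical segment of length $2\varepsilon e^{t_n}$ centered at $M$ meets the horizontal ray of a pole $p_n$, and $d(p_n(t_n),M(t_n))$ is bounded.

If one pole occurred infinitely often, we would have $d(M(0),M(t_n))\geq|t_n|-O(1)$ along a subsequence. This is impossible, because the speed of $M(t)$ is bounded away from one for a unit of time around each visit to $\Gamma\mathcal V$.
\end{proof}

The next proposition makes no assumption on the leaf. It is important that its constants depend only on $\mathcal U$.

\begin{PROP}\label{prop:trap}
Let $\mathcal U\subset\Em$ be a nonempty $\Gamma$-invariant open set containing no zeros or poles. There are $s_0,c>0$ with the following property. Let $\ell$ be a horizontal half-line, parametrized by flat length, which avoids $\mathcal U$ and accumulates at $\xi\in\partial\HH_2$. Then $\xi=\theta_2$ for a cusp $\theta$, and $N_\theta(\ell(s))\leq c$ for all $s\geq s_0$.
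\end{PROP}

\begin{proof}
Let $O_s$ be the set of points, other than zeros, that are joined to $\mathcal U$ by a horizontal segment of length less than $s$. It is open; at a pole this follows from the local model in Proposition~\ref{prop:McM}(iv). The set $O=\bigcup_sO_s$ meets each leaf in a saturated set.

Let $\mathcal B$ be the union, over all $f$, of the large components of $O\cap\LL_f$. It is $\Gamma$-invariant, and it is nonempty by Lemma~\ref{lem:tworays}. It is open, because compact paths in $O$ ending at two poles with different backward endpoints persist in nearby leaves. Since $\Gamma$ has dense orbits in $F$, the set $\mathcal B$ meets every leaf. By Theorem~\ref{thm:meet}, \emph{its intersection with every leaf is connected}.

Call a point \emph{thick} if $N_\theta\geq\varepsilon_0$ at that point for all $\theta$. The thick part of a leaf is the complement of a locally finite family of open horoballs with disjoint closures.

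\begin{CLAIME}
There are a compact set $C\subset\mathcal B$ and $R>0$ such that every thick path in a leaf is at pointwise distance at most $R$ from a path in the same leaf contained in $\Gamma C$.
\end{CLAIME}

\begin{proof}
\renewcommand{\qedsymbol}{$\triangle$}
The thick points form a compact set modulo $\Gamma$, and $\mathcal B$ is open and meets every leaf. So there are a compact set $C_0\subset\mathcal B$ and $R_0$ such that every thick point is within $R_0$ of a point of $\Gamma C_0$ in its leaf. Consider the pairs $(M,M')\in C_0\times\Gamma C_0$ that lie in a common leaf at distance at most $2R_0+1$. They form a compact set. Each pair is joined by a path in $\mathcal B$ within its leaf, and nearby pairs are joined by nearby paths. Hence all of them are joined inside one compact set $C\subset\mathcal B$. Now cut the given path into pieces of diameter at most one, move the endpoints of the pieces into $\Gamma C_0$, and join consecutive points inside translates of $C$.
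\end{proof}

Choose $s_0$ with $C\subset O_{s_0}$. Then $\ell([s_0,\infty))$ avoids $\Gamma C$. Let $c_0$ be a constant such that $d(z,a)\geq d(z,m)+d(m,a)-c_0$ in every hyperbolic triangle whose angle at $m$ is at least $\pi/3$. Put $R'=R+c_0+1$.

Let $a,b\in\ell([s_0,\infty))$. We show that the geodesic segment $[a,b]$ has no thick point $m$ at distance at least $R'$ from both $a$ and $b$. Suppose that it has one. Take a geodesic $\nu$ through $m$, nearly perpendicular to $[a,b]$, whose endpoints are not cuspidal. It separates $a$ from $b$, and
\begin{equation}\label{eq:far}
\min\{d(z,a),d(z,b)\}>d(z,m)+R\qquad\text{for all }z\in\nu.
\end{equation}
In each horoball that $\nu$ enters, push its points to the nearest point of the boundary horocycle. Since $m$ is thick, this moves each $z$ by at most $d(z,m)$. The result is a thick path, which the Claim moves by at most $R$ to a path $\nu'\subset\Gamma C$. Both homotopies are proper, and by \eqref{eq:far} they avoid $a$ and $b$. So $\nu'$, like $\nu$, has odd intersection number with every path from $a$ to $b$. Then $\nu'$ meets $\ell([s_0,\infty))$, a contradiction.

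Thus $[a,b]$, with pieces of length $R'$ removed at both ends, lies in a single horoball. Fix $a$ and let $b\to\xi$. Only finitely many horoballs come within $R'$ of $a$, so one of them is based at $\xi$. Hence $\xi=\theta_2$ for a cusp $\theta$, and $N_\theta(a)\leq\varepsilon_0e^{R'}$.
\end{proof}

It remains to exclude half-lines that stay in one horoball. For this we apply the proposition a second time, to all the half-lines $g_t\ell$ with $t\leq0$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose that $\ell\subset\LL_f$ is not dense. It is unbounded by Lemma~\ref{lem:unbounded}. By Proposition~\ref{prop:trap}, it accumulates at a cuspidal point $\theta_2$, and $N_\theta$ is bounded on $\ell$. By \eqref{eq:schwarz}, both properties survive if we replace $\ell$ by $u_s\ell$. Since $\theta_1\neq f^-$, we may therefore assume that $\theta_1=f^+$. Let $c_1=\sup_\ell N_\theta$.

Choose a surface $M_0$ with no vertical period for which Lemma~\ref{lem:tworays} holds. The intersections in that lemma are transverse, so they persist near $M_0$. By Lemma~\ref{lem:horoball}, there are a neighborhood $\mathcal O$ of $M_0$ and $b>0$ with the following property. Each $M\in\Gamma\mathcal O$ is joined by horizontal segments of length less than one to points $M_1,M_2$, and there are $w_1,w_2\in W_2$ such that
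\begin{equation}\label{eq:test}
|w_i|_{M_i(t)}\leq e^{-t}\ \text{ for all }t,\qquad
\max_i|\langle w,w_i\rangle|\geq b\,|w|_{\tau(M)}\ \text{ for all }w\in W_2.
\end{equation}
Only finitely many cusps $\theta'$ satisfy $N_{\theta'}\leq c_1/b$ near $M_0$, and none of them is vertical on $M_0$. After shrinking $\mathcal O$, we may assume that no point of $\Gamma\mathcal O$ has a vertical cusp $\theta'$ with $N_{\theta'}\leq c_1/b$.

\begin{CLAIME}
For every $t\geq0$, the half-line $g_{-t}\ell$, with its initial segment of length one removed, avoids $\Gamma\mathcal O$.
\end{CLAIME}

\begin{proof}
\renewcommand{\qedsymbol}{$\triangle$}
Suppose that it contains $M\in\Gamma\mathcal O$. Then $g_tM_1$ and $g_tM_2$ lie on $\ell$. Let $\gamma$ be the class that realizes $N_\theta$. Since $|\langle w,w'\rangle|\leq|w|_\tau|w'|_\tau$, \eqref{eq:test} gives
\[
\max_i|\pi_2\gamma|_{M_i(t)}\geq b\,e^t\,|\pi_2\gamma|_{\tau(M)}.
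\]
The holonomy of $\gamma$ is vertical, so $g_t$ multiplies its length by $e^{-t}$. Hence
\[
c_1\geq\max_iN_\theta(g_tM_i)\geq b\,N_\theta(M),
\]
contrary to the choice of $\mathcal O$.
\end{proof}

Each half-line $g_{-t}\ell$ accumulates at $\theta_2$. Apply Proposition~\ref{prop:trap} with $\mathcal U=\Gamma\mathcal O$. We obtain $s_2$ and $c_2$, independent of $t\geq0$, such that $N_\theta\leq c_2$ at the point of $g_{-t}\ell$ at flat distance $s_2$ along the half-line. If $N_\theta(g_{-t}\ell(0))>c_2$, then $g_{-t}\ell(0)$ is within flat distance $s_2$ of the level set $\{N_\theta=c_2\}$, which is compact modulo $\Gamma_\theta$. Therefore $N_\theta(g_{-t}\ell(0))$ is bounded for $t\geq0$. By Lemma~\ref{lem:rigid}, $f^-$ is cuspidal, a contradiction.
\end{proof}

\section{Non-recurrent rays}\label{sec:nonrec}

We now describe the trajectories of type (3). Call a pole $p\in\LL_f$, and also its horizontal ray, \emph{special} if $f^-$ is cuspidal and both tori are horizontally minimal.

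\begin{THM}\label{thm:special}
The closure of a special ray in $\Gamma\backslash\Em$ is a finite union of special rays. As its slit grows, a special ray does not accumulate on itself. At least one ray in its closure has no accumulation point at all.
\end{THM}

\begin{proof}
Let $p=T_1\vee T_2\in\LL_f$ be special, and put $M_s=T_1\#_{(s,0)}T_2$. Then $p^-=\theta_2$ for a cusp $\theta$, and $\theta_1\neq f^-$ by Lemma~\ref{lem:rational}. Since the horocycle flow commutes with real Rel, we may assume that $\theta_1=f^+$. By Lemma~\ref{lem:horoball}, there is $c$ such that $N_\theta(g_tM)\leq c$ for all $M\in\rho_p$ and $t\in\R$. The same bound holds on the closure $X$ of $\Gamma_\theta\rho_p$, and $\theta$ is vertical on every surface of $X$. By local finiteness, $\Gamma X$ is closed, so $X$ projects onto the closure of the ray.

By Lemma~\ref{lem:rigid}, each $M\in X$ lies on the horizontal ray of a pole $p'\in\LL_{f'}$ with backward endpoint $\theta_2$. This pole is special by Lemma~\ref{lem:rational}. Since $X$ is closed and invariant under real Rel, it contains all of $\rho_{p'}$. The function $N_\theta(g_tp')$ is constant in $t$. By Proposition~\ref{prop:McM}(iv), every $g_t$-orbit of a wedge meets a fixed compact subset of $\Gamma\backslash\Em$. Hence $c'\leq N_\theta(p')\leq c$ for a fixed $c'>0$.

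So, modulo $\Gamma_\theta$, these poles lie in a compact set, which meets the graphs of only finitely many splittings. By Proposition~\ref{prop:reduction}(ii), the horizontal coordinate of $f'$ is that of $f$ multiplied by a unit, so it too has finitely many possible values in this set. Finally, $f'$ is determined by its horizontal coordinate and by the line $(f')^-=A_{p'}^{-1}\theta_2$. This proves that there are finitely many rays.

Next we show that $\rho_p$ is self-similar. The horizontal line of $V_{i,\R}$ is defined over $K$, and its image under $\pi_2$ is $\theta_2$. Its Galois conjugate therefore has image $\theta_1$ under $\pi_1$, and is the vertical line. So $T_i$ is fixed by a nontrivial diagonal matrix whose entries are units of $K$. Passing to powers, we find $t_0>0$ such that $g_{t_0}$ fixes both tori. Thus $g_{t_0}M_s=M_{e^{t_0}s}$ modulo $\Gamma_\theta$.

The function $N_\theta$ descends to the image of $X$, because $\theta$ is determined by the vertical direction. By Lemma~\ref{lem:rigid}, $N_\theta(g_tM_s)$ decreases strictly from its limit $N_\theta(p)$ at $t=-\infty$. Hence
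\[
\sup_{s\geq1}N_\theta(M_s)=\max_{1\leq s\leq e^{t_0}}N_\theta(M_s)<N_\theta(p).
\]
The accumulation set of $M_s$ as $s\to\infty$ is closed and invariant. If it meets $\rho_{p'}$, then it contains $p'$, and so $N_\theta(p')<N_\theta(p)$. In particular, it misses $\rho_p$. The same argument applies to each of the finitely many rays in $X$, so a ray whose pole minimizes $N_\theta$ has no accumulation point.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rec}]
We restore the labels of the singularities, and denote by $\iota$ the involution of $\E_D$ that exchanges them. By Proposition~\ref{prop:flux}, each $M\in\E_D$ is of exactly one of the three types.

Suppose that $M$ has no horizontal period. By Lemma~\ref{lem:unbounded} and completeness of the leaf, at least one half-trajectory is defined for all time. Let $X$ be the accumulation set of such a half-trajectory. It is closed and invariant, and $X\cup\iota X=\E_D$ by Theorem~\ref{thm:dense}. So the open invariant set $U=\E_D\setminus X$ is disjoint from $\iota U$. If $U$ is nonempty, then by Lemma~\ref{lem:tworays} and invariance it contains a surface $T_1\#_{(x,0)}T_2$ with $|x|$ small. It then contains $T_1\#_{(x,\pm y)}T_2$ for small $y>0$, and by invariance it contains both surfaces $T_1\#_{(0,\pm y)}T_2$. These are exchanged by $\iota$, a contradiction. Hence $X=\E_D$, which proves (1).

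Suppose that $M$ is horizontally periodic. If a horizontal saddle connection runs from one singularity to the other, then a cylinder boundary containing it also contains one that runs back. So the singularities collide in both time directions. Otherwise $M$ has three cylinders, and the trajectory is a dense linear orbit on a two-dimensional torus, as in the introduction. This proves (2). Statement (3) follows from Theorem~\ref{thm:special}, since each unlabeled ray has two labeled lifts.

When $\Rel_tM$ is defined for all $t>0$, these descriptions show that $M$ is recurrent in types (1) and (2), and not recurrent in type (3). To obtain a surface of type (3), take any pole, and rotate it so that a line of $V_{1,\R}$ defined over $K$ but not over $\Q$ has horizontal holonomy. By Lemma~\ref{lem:rational}, this pole is special. The last assertion of Theorem~\ref{thm:rec} is contained in Theorem~\ref{thm:special}.
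\end{proof}

\end{document}
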